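\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{DF}{Definition}[section]
\newtheorem{LM}[DF]{Lemma}
\newtheorem{PROP}[DF]{Proposition}
\newtheorem{THM}[DF]{Theorem}
\newtheorem{COR}[DF]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\On}{\mathcal{O}_n}

\title[Ergodicity for Universal Quantum Groups]
{An Elementary Proof that Universal Quantum Groups Act Ergodically on Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's theorem that the universal quantum group $A_u(Q)$, for any positive invertible $Q$, acts ergodically on the UHF algebra of type $n^\infty$, on the Cuntz algebra $\On$, and on the factors generated by their invariant states.

No representation theory of quantum groups is needed. In its place we use two observations:
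(1). a $2\times2$ matrix of weighted shifts shows that the generators of $A_u(Q)$ are linearly independent;
(2). multiplying the generators by a cyclic permutation of tensor factors turns their products into elementary tensors.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of H{\o}egh-Krohn, Landstad and St{\o}rmer \cite{HLS}, the invariant state of an ergodic action of a compact group is a trace. Boca \cite{Boca} extended part of the theory of ergodic actions to compact quantum groups. Wang \cite{Wang} then showed that quantum groups can act ergodically on infinite algebras. His main results, Theorems 3.6 and 5.1 of \cite{Wang}, say that the natural actions of $A_u(Q)$ on the UHF algebra of type $n^\infty$ and on the Cuntz algebra $\On$ are ergodic. They lead to ergodic actions on the hyperfinite $\mathrm{II}_1$ factor and on the injective factors of type $\mathrm{III}_\lambda$, $0<\lambda\le1$.

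The difficulty in these theorems is the irreducibility of the tensor powers of the fundamental representation $u$. Wang takes this from Banica's classification of the irreducible representations of $A_u(Q)$ \cite{Banica}, which rests on the representation theory of $A_o(F)$, free probability and Tannaka--Krein duality. Our aim is to replace this input by two elementary lemmas, and so to obtain a self-contained proof of both theorems for all $Q>0$.

Several other routes to the irreducibility have been found since \cite{Banica}. One can show that noncrossing pairings span a tensor category with duals, and identify it with the representation category by Tannaka--Krein duality (cf.\ \cite{BC,BV}). Closest to the present paper is the work of Bichon \cite{Bichon} (see also \cite{Ch1}). He proves that the monomials in the $u_{ij}$ are linearly independent in the Hopf algebra defined by the relations of $A_u(Q)$, and deduces that the tensor powers of $u$ are simple. His proof resolves the ambiguities of a rewriting system and applies the diamond lemma. To use it for $C^*$-algebras one also needs the theorem that this Hopf algebra embeds in its $C^*$-completion \cite{DK}. When $Q$ is scalar, one can instead restrict to quantum subgroups: Chirvasitu \cite{Ch2} shows that $U(n)$ and the dual of the free group generate $A_u(n)$, and Freslon, Gerontogiannis and Skalski \cite{FGS} find a smaller quantum group of Kac type that is still ergodic on $\On$. Subgroups of Kac type cannot suffice for any other $Q$ (see the remarks in \S\ref{UHF}).

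We prove Bichon's independence statement directly in the $C^*$-algebra, by writing down operators that satisfy the defining relations. Ergodicity then follows in one line. The argument needs no duality theorem, normal form, free product or orthogonality relation. Its ingredients have known sources. The weighted shifts are the standard representation of $SU_\mu(2)$ \cite{Wor1}. Multiplying all the generators by one unitary is the idea of Banica's embedding $u_{ij}\mapsto zv_{ij}$ \cite{Banica}, where $z$ is a free Haar unitary. We take the unitary to be a cyclic permutation, a device familiar from tensor induction. We have not seen this choice used for the present purpose. It does not give Banica's full fusion rules, which are not needed here.

The paper is arranged as follows. In \S\ref{lift} we fix terminology and pass from $C^*$-algebras to von Neumann algebras. This material is known, and proofs are included for completeness. In \S\ref{UHF} we prove the two lemmas and the theorem for UHF algebras. In \S\ref{Cuntz} we deduce the theorem for $\On$ by means of the gauge action. The separate results of \cite{Wang} on subfactors and quotient spaces are not discussed.

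\section{From actions on $C^*$-algebras to actions on von Neumann algebras}
\label{lift}

Let $A$ be a full compact quantum group, with coproduct $\Phi$, counit $\epsilon$ and dense Hopf $*$-algebra $\mathcal A$, whose antipode is $\kappa$. We use two general facts \cite{Wor2,BS}. First, there is a state $h$ on $A$, the Haar state, with
\begin{equation}\label{haar}
(\id\otimes h)\Phi(a)=h(a)1=(h\otimes\id)\Phi(a),\qquad a\in A.
\end{equation}
Second, if $\pi_h$ is its GNS representation, then $\Phi$ induces a normal coproduct on $\mathfrak A=\pi_h(A)''$. Our terminology is that of \cite{Wang}.

\begin{DF}\label{action}
An {\bf action} of $A$ on a unital $C^*$-algebra $B$ is a unital $*$-homomorphism $\alpha:B\to B\otimes A$ such that
\[
(\id\otimes\Phi)\alpha=(\alpha\otimes\id)\alpha,\qquad(\id\otimes\epsilon)\alpha=\id,
\]
and such that $\alpha$ maps some dense $*$-subalgebra $\mathcal B$ into the algebraic tensor product $\mathcal B\otimes\mathcal A$. It is {\bf ergodic} if $B^\alpha=\{b:\alpha(b)=b\otimes1\}$ is $\C1$. A state $\tau$ is {\bf invariant} if $(\tau\otimes\id)\alpha(b)=\tau(b)1$ for all $b\in B$.

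An action on a von Neumann algebra $\mathfrak B$ is a normal unital $*$-homomorphism $\tilde\alpha:\mathfrak B\to\mathfrak B\bar\otimes\mathfrak A$ that satisfies the first identity above, and for which $\tilde\alpha(\mathfrak B)(1\otimes\mathfrak A)$ generates $\mathfrak B\bar\otimes\mathfrak A$. Ergodicity is defined as before.
\end{DF}

\begin{PROP}[cf.\ \cite{Boca}]\label{average}
Let $\alpha$ be an action of $A$ on $B$, and put $E=(\id\otimes h)\alpha$.

(1). $E$ is a contractive projection of $B$ onto $B^\alpha$.

(2). If $\alpha$ is ergodic, then it has exactly one invariant state $\tau$, and $E(b)=\tau(b)1$.
\end{PROP}

\begin{proof}
(1). The map $E$ is unital, positive, and the identity on $B^\alpha$. By \eqref{haar},
\[
\alpha(E(b))=(\id\otimes(\id\otimes h)\Phi)\alpha(b)=E(b)\otimes1.
\]

(2). By (1), $E=\tau(\cdot)1$ for a state $\tau$. This state is invariant, since
\[
(E\otimes\id)\alpha(b)=(\id\otimes(h\otimes\id)\Phi)\alpha(b)=E(b)\otimes1 .
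\]
Any invariant state $\phi$ satisfies $\phi=(\phi\otimes h)\alpha=\phi E=\tau$.
\end{proof}

The next result is Theorem 2.5 of \cite{Wang}. We follow the construction given there and shorten the proof of ergodicity.

\begin{THM}\label{lifting}
Let $\alpha$ be an action of $A$ on $B$ with an invariant state $\tau$, and let $\mathfrak B=\pi_\tau(B)''$. There is an action $\tilde\alpha$ of $A$ on $\mathfrak B$ with
\[
\tilde\alpha(\pi_\tau(b))=(\pi_\tau\otimes\pi_h)\alpha(b),\qquad b\in B.
\]
It is ergodic if $\alpha$ is.
\end{THM}

\begin{proof}
For $b\in\mathcal B$ write $\alpha(b)=\sum b_{(0)}\otimes b_{(1)}$. The antipode identity gives $b\otimes1=\sum\alpha(b_{(0)})(1\otimes\kappa(b_{(1)}))$. Hence $\alpha(B)(1\otimes A)$ is total in $B\otimes A$.

Let $\xi\in H_\tau$ and $\eta\in H_h$ be the GNS vectors, and put $\sigma=(\pi_\tau\otimes\pi_h)\alpha$. Define $U$ on $H_\tau\otimes H_h$ by
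\[
U(\pi_\tau(b)\xi\otimes\zeta)=\sigma(b)(\xi\otimes\zeta),\qquad b\in B,\ \zeta\in H_h .
\]
It preserves inner products because $\tau$ is invariant, and has dense range by the first paragraph. So $U$ is unitary, and $U(\pi_\tau(b)\otimes1)=\sigma(b)U$. Thus $\tilde\alpha(x)=U(x\otimes1)U^*$ is a normal homomorphism with $\tilde\alpha\pi_\tau=\sigma$. By normality it maps $\mathfrak B$ into $\mathfrak B\bar\otimes\mathfrak A$ and is coassociative. The generation condition follows from the first paragraph.

Suppose that $\alpha$ is ergodic, and let $\tilde h$ be the vector state of $\eta$. By Proposition \ref{average},
\[
(\id\otimes\tilde h)\tilde\alpha(x)=\langle x\xi,\xi\rangle1
\]
for $x\in\pi_\tau(B)$, and therefore for all $x\in\mathfrak B$ by normality. If $x$ is fixed, the left side is $x$.
\end{proof}

\section{The action of $A_u(Q)$ on the UHF algebra and on the factors $R_\lambda$ and $R$}
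\label{UHF}

From now on $n\ge2$, and $Q\in GL(n,\C)$ is positive with trace $1$. For an $n\times n$ matrix $v$ over a unital $C^*$-algebra, put
\[
\bar v=(v_{ij}^*),\qquad v^Q=Q^{1/2}\,\bar v\,Q^{-1/2}.
\]
Call $v$ {\bf $Q$-unitary} if both $v$ and $v^Q$ are unitary. The condition on $v^Q$ amounts to
\begin{equation}\label{rel}
v^tQ\bar vQ^{-1}=I_n=Q\bar vQ^{-1}v^t .
\end{equation}
The algebra $A=A_u(Q)$ of \cite{VDW} is the universal $C^*$-algebra generated by the entries of a $Q$-unitary matrix $u$. So every $Q$-unitary matrix $v$ defines a homomorphism $u_{ij}\mapsto v_{ij}$ of $A$. The quantum group structure is given by $\Phi(u_{ij})=\sum_r u_{ir}\otimes u_{rj}$ and $\epsilon(u_{ij})=\delta_{ij}$, and $\mathcal A$ is the $*$-algebra generated by the $u_{ij}$.

\begin{LM}\label{one}
The $n^2$ elements $u_{ij}$ are linearly independent.
\end{LM}

\begin{proof}
For a scalar unitary $V$, a matrix $v$ is $Q$-unitary if and only if $\bar VvV^t$ is $VQV^*$-unitary. This is an invertible linear change of generators, so we may assume that $Q=\mathrm{diag}(q_1,\dots,q_n)$.

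If $s$ and $t$ are diagonal scalar unitaries, then $(sut)^Q=\bar s\,u^Q\,\bar t$, so $sut$ is $Q$-unitary. Hence a relation $\sum\lambda_{ij}u_{ij}=0$ implies $\sum\lambda_{ij}s_it_ju_{ij}=0$ for all $s,t\in\mathbb T^n$. Taking Fourier coefficients gives $\lambda_{ij}u_{ij}=0$ for all $i,j$. It remains to show that no $u_{ij}$ is zero.

We have $\epsilon(u_{ii})=1$. Given two distinct indices, name them $i,j$ so that $\mu=(q_j/q_i)^{1/2}\le1$. On the Hilbert space with orthonormal basis $e_0,e_1,\dots$, let
\[
ae_m=\sqrt{1-\mu^{2m}}\;e_{m-1}\quad(ae_0=0),\qquad ce_m=\mu^me_m .
\]
Then $a^*a+c^2=1=aa^*+\mu^2c^2$ and $ac=\mu ca$. These identities say that the two matrices
\[
\begin{pmatrix}a&-\mu c\\ c&a^*\end{pmatrix},\qquad
\begin{pmatrix}a^*&-c\\ \mu c&a\end{pmatrix}
\]
are unitary. Let $v$ be the identity matrix with its block in rows and columns $i,j$ replaced by the first of them. Then $v^Q$ is obtained in the same way from the second. So $v$ is $Q$-unitary, and $c\ne0$ shows that $u_{ij}\ne0$ and $u_{ji}\ne0$.
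\end{proof}

For words $I=i_1\cdots i_k$ and $J=j_1\cdots j_k$ in $\{1,\dots,n\}$, write
\[
u_{IJ}=u_{i_1j_1}\cdots u_{i_kj_k},\qquad
e_{IJ}=e_{i_1j_1}\otimes\cdots\otimes e_{i_kj_k},\qquad
Q_{IJ}=Q_{i_1j_1}\cdots Q_{i_kj_k},
\]
where the $e_{ij}$ are the matrix units of $M_n(\C)$.

\begin{LM}\label{many}
For each $k\ge1$, the $n^{2k}$ elements $u_{IJ}$ are linearly independent.
\end{LM}

\begin{proof}
Represent $A$ faithfully and unitally on a Hilbert space $H$. For $x\in A$, let $x^{(r)}$ denote $x$ acting on the $r$-th factor of $H^{\otimes k}$. Let $C$ be the unitary that permutes the factors cyclically, so that $Cx^{(r)}=x^{(r+1)}C$ for $r<k$, and $C^k=1$. Put
\[
v_{ij}=u_{ij}^{(1)}\,C .
\]
The matrices $v=u^{(1)}(I_n\otimes C)$ and $v^Q=(I_n\otimes C^*)(u^Q)^{(1)}$ are unitary. So there is a representation $\rho$ of $A$ with $\rho(u_{ij})=v_{ij}$. Moving every $C$ to the right, we get
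\[
\rho(u_{IJ})=u_{i_1j_1}^{(1)}C\,u_{i_2j_2}^{(1)}C\cdots u_{i_kj_k}^{(1)}C
=u_{i_1j_1}\otimes u_{i_2j_2}\otimes\cdots\otimes u_{i_kj_k}.
\]
These elementary tensors are linearly independent by Lemma \ref{one}.
\end{proof}

Let $B_k=M_n(\C)^{\otimes k}$, embedded in $B_{k+1}$ by $b\mapsto b\otimes I_n$. Let $B$ be the UHF algebra $\overline{\bigcup B_k}$. The state $\mathrm{Tr}(Q^t\,\cdot)$ on $M_n(\C)$ gives a product state $\tau_Q$ on $B$, with $\tau_Q(e_{IJ})=Q_{IJ}$.

Write $u_{[r]}\in B_k\otimes A$ for $u$ with its matrix leg in the $r$-th place. The $k$-th tensor power of $u$ is the unitary
\[
u^k=u_{[1]}\cdots u_{[k]}=\sum_{I,J}e_{IJ}\otimes u_{IJ}.
\]
Put $\alpha_k(b)=u^k(b\otimes1)(u^k)^*$ for $b\in B_k$, that is,
\begin{equation}\label{alphak}
\alpha_k(e_{IJ})=\sum_{K,L}e_{KL}\otimes u_{KI}u_{LJ}^* .
\end{equation}
Since $\Phi(u_{IJ})=\sum_Ku_{IK}\otimes u_{KJ}$ and $\epsilon(u_{IJ})=\delta_{IJ}$, this is an action of $A$ on $B_k$.

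\begin{THM}[{Wang \cite[Theorem 3.6]{Wang}}]\label{main1}
The actions $\alpha_k$ of $A_u(Q)$ are ergodic, are compatible with the embeddings $B_k\subset B_{k+1}$, and preserve $\tau_Q|_{B_k}$. They extend to an ergodic action $\alpha$ on $B$, whose unique invariant state is $\tau_Q$. This action lifts to an ergodic action on $\pi_{\tau_Q}(B)''$.
\end{THM}

\begin{proof}
If $b\in B_k$ is fixed, then $b\otimes1$ commutes with $u^k$:
\[
\sum_{I,J}(be_{IJ}-e_{IJ}b)\otimes u_{IJ}=0 .
\]
By Lemma \ref{many}, $b$ commutes with every $e_{IJ}$, so it is a scalar. Thus $\alpha_k$ is ergodic.

Since $u_{[k+1]}$ commutes with $B_k\otimes I_n\otimes1$, the map $\alpha_{k+1}$ extends $\alpha_k$. By continuity we obtain an action $\alpha$ on $B$, with $\mathcal B=\bigcup B_k$. The projection $E$ of Proposition \ref{average} maps each $B_k$ into $B_k^{\alpha_k}=\C1$. Hence $B^\alpha=E(B)=\C1$.

By \eqref{rel}, $\sum_{r,s}Q_{rs}u_{ri}u_{sj}^*=Q_{ij}1$. Applying this $k$ times, beginning with the innermost pair of factors, gives
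\[
\sum_{K,L}Q_{KL}\,u_{KI}u_{LJ}^*=Q_{IJ}1 .
\]
In view of \eqref{alphak}, $\tau_Q$ is invariant. The remaining assertions follow from Proposition \ref{average} and Theorem \ref{lifting}.
\end{proof}

For $Q=(1+\lambda)^{-1}\mathrm{diag}(\lambda,1)$ with $0<\lambda<1$, the algebra $\pi_{\tau_Q}(B)''$ is by definition the Powers factor $R_\lambda$ \cite{Powers}. For $Q=I_n/n$, the state $\tau_Q$ is the trace of $B$, and $A_u(Q)=A_u(n)$. So we have

\begin{COR}
(1). For $Q=(1+\lambda)^{-1}\mathrm{diag}(\lambda,1)$, there is an ergodic action of $A_u(Q)$ on the type $\mathrm{III}_\lambda$ factor $R_\lambda$.

(2). For every $n\ge2$, there is an ergodic action of $A_u(n)$ on the hyperfinite $\mathrm{II}_1$ factor $R$.
\end{COR}

\noindent
{\em Remarks.}
(1). The first paragraph of the proof of Theorem \ref{main1} shows that $u^k$ is irreducible. This is the fact that \cite{Wang} takes from \cite{Banica}.

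(2). Suppose that $v$ is $Q$-unitary and that $\bar v$ is unitary as well. This is the case for the image of $u$ in any quantum subgroup of Kac type, such as a compact group or a group dual. Then \eqref{rel} gives $Q\bar vQ^{-1}=\bar v$, so $v$ commutes with $Q^t$. When $Q$ is not scalar, all these subgroups therefore fix a common non-scalar element of $B_1$. This is why the weighted shifts appear in Lemma \ref{one}.

\section{The action of $A_u(Q)$ on the Cuntz algebra and on injective factors of type $\mathrm{III}$}
\label{Cuntz}

The Cuntz algebra $\On$ \cite{Cuntz} is the universal $C^*$-algebra generated by $S_1,\dots,S_n$ with $S_i^*S_j=\delta_{ij}1$ and $\sum_iS_iS_i^*=1$. Put $S_I=S_{i_1}\cdots S_{i_k}$, and let $|I|$ be the length of $I$. The elements $S_IS_J^*$ span a dense $*$-subalgebra $\mathcal B$. We identify the UHF algebra $B$ with a subalgebra of $\On$ by $e_{IJ}=S_IS_J^*$ for $|I|=|J|$.

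Because $u$ is unitary, the elements
\[
\beta(S_j)=\sum_iS_i\otimes u_{ij}
\]
satisfy the Cuntz relations. They define a homomorphism $\beta:\On\to\On\otimes A$. It maps $\mathcal B$ into $\mathcal B\otimes\mathcal A$, and the identities of Definition \ref{action} hold on the generators, so it is an action. Comparison with \eqref{alphak} shows that $\beta|_B=\alpha$.

\begin{THM}[{Wang \cite[Theorem 5.1]{Wang}}]\label{main2}
The action $\beta$ of $A_u(Q)$ on $\On$ is ergodic. Its unique invariant state is the quasi-free state $\omega_Q$ of \cite{Evans}, given by
\[
\omega_Q(S_IS_J^*)=
\begin{cases}Q_{IJ},&|I|=|J|,\\ 0,&|I|\ne|J|.\end{cases}
\]
The action lifts to an ergodic action on $\pi_{\omega_Q}(\On)''$.
\end{THM}

\begin{proof}
For $z\in\mathbb T$, the matrix $zI_n$ is $Q$-unitary and so defines a character $\chi_z$ of $A$. The map $\gamma_z=(\id\otimes\chi_z)\beta$ is the gauge automorphism $S_j\mapsto zS_j$. The average $P=\int_{\mathbb T}\gamma_z\,dz$ fixes $S_IS_J^*$ if $|I|=|J|$ and annihilates it otherwise. Hence $P(\On)=B$.

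If $x$ is fixed by $\beta$, it is fixed by every $\gamma_z$, so $x=P(x)\in B$. By Theorem \ref{main1}, $x$ is a scalar.

Let $\omega$ be the unique invariant state of $\beta$ (Proposition \ref{average}). Then $\omega\gamma_z=\omega$ for all $z$, and $\omega|_B=\tau_Q$ by Theorem \ref{main1}. So $\omega=\tau_QP=\omega_Q$. The last assertion follows from Theorem \ref{lifting}.
\end{proof}

As in \cite{Wang}, the type of the last algebra is read off from Theorem 4.7 of Izumi \cite{Izumi}, which plays no part in the proof of ergodicity. Let $\Gamma$ be the closed subgroup of $\mathbb R_{>0}$ generated by the eigenvalues of $Q$. Izumi's theorem says that $\pi_{\omega_Q}(\On)''$ is the injective factor of type $\mathrm{III}_1$ if $\Gamma=\mathbb R_{>0}$, and of type $\mathrm{III}_\lambda$ if $\Gamma=\lambda^{\mathbb Z}$ with $0<\lambda<1$. (It is stated for diagonal $Q$, and a unitary change of the generators $S_j$ reduces to that case.)

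\begin{COR}
If $\log q/\log q'$ is irrational for two eigenvalues $q,q'$ of $Q$, then $A_u(Q)$ acts ergodically on the injective factor of type $\mathrm{III}_1$. Otherwise it acts ergodically on the injective factor of type $\mathrm{III}_\lambda$, where $\Gamma=\lambda^{\mathbb Z}$. In particular, $A_u(n)$ acts ergodically on the injective factor of type $\mathrm{III}_{1/n}$.
\end{COR}

\end{document}
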